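# Compactness from order: a short proof of well-posedness for balance laws with flux and source discontinuous in the unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Gwiazda and Świerczewska-Gwiazda proved existence and uniqueness of entropy solutions for multidimensional scalar balance laws whose flux and source jump as functions of the unknown. Their proof passes through a kinetic relaxation equation, measure-valued solutions and an auxiliary damping term. We give a short, self-contained proof that uses none of these. One pointwise comparison shows that a subsequence of the Lax–Friedrichs scheme converges almost everywhere once the initial datum is shifted by a generic constant. The same argument gives existence for all bounded data, with no Hölder condition on the flux and no one-sided Lipschitz condition on the source.

## 1. Introduction

### 1.1. The theorem

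Consider $u_t+\operatorname{div}F(u)=G(u)$, where $F$ and $G$ may jump. As in [5], parametrize their filled-in graphs by $s\mapsto(U(s),A(s))$ and $s\mapsto(U(s),a(s))$. The Cauchy problem becomes
$$
\partial_tU(v)+\operatorname{div}A(v)=a(v)\quad\text{in }Q=(0,\infty)\times\mathbb R^d,\qquad U(v)|_{t=0}=u_0 .
$$
Throughout, $U,a:\mathbb R\to\mathbb R$ and $A:\mathbb R\to\mathbb R^d$ are continuous, and $U$ is nondecreasing and onto. We normalize $U(0)=0$ and $A(0)=0$, and we write $u=U(v)$.

For functions on $Q$, "locally" refers to compact subsets of $\overline Q$, and "bounded" means bounded on every strip $Q_T=(0,T)\times\mathbb R^d$. For continuous $B$ put
$$
B[s,k]=\operatorname{sgn}(s-k)\,(B(s)-B(k)),\qquad \operatorname{sgn}0=0 .
$$
This is symmetric and continuous in $(s,k)$. It equals $|B(s)-B(k)|$ if $B$ is nondecreasing.

**Definition.** A *solution* with datum $u_0\in L^1_{\rm loc}(\mathbb R^d)$ is a measurable $v:Q\to\mathbb R$ such that $U(v),A(v),a(v)$ are locally integrable and
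$$
D_k(\varphi):=\iint_Q\Big(U[v,k]\varphi_t+A[v,k]\cdot\nabla\varphi+\operatorname{sgn}(v-k)a(v)\varphi\Big)+\int_{\mathbb R^d}|u_0-U(k)|\,\varphi(0,\cdot)\ \ge 0
$$
for all $k\in\mathbb R$ and $0\le\varphi\in C_c^\infty(\overline Q)$.

For locally bounded $v$ this is equivalent to both the entropy and the kinetic formulations of [5]. We prove that in Section 4, which also reproves [5, Theorem 1.1].

The hypotheses are as follows, for some $L>0$.

* **(H1)** $a(0)=0$, and $b:=LU-a$ is nondecreasing.
* **(H2)** $|A|\le L(|U|+|U|^\alpha)$, where $\alpha>0$ and $\alpha\ge (d-1)/d$.

**Theorem 1.** *Assume (H1) and (H2).*

**(a)** *Every $u_0\in L^1\cap L^\infty$ has a bounded solution.*

**(b)** *Let $v,\tilde v$ be solutions with data $u_0,\tilde u_0\in L^1$, assumed bounded if $\alpha>1$. Then $u,\tilde u\in C([0,\infty);L^1(\mathbb R^d))$, they attain their data, and*
$$
e^{-Lt}\|u(t)-\tilde u(t)\|_1+\int_0^te^{-Ls}\|b(v(s))-b(\tilde v(s))\|_1\,ds\le\|u_0-\tilde u_0\|_1 .\tag{1}
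$$
*In particular $u_0$ determines $u$. It also determines $v$ if $b$ is strictly increasing.*

**(c)** *The function $u$ is unchanged if $(U,A,a)$ is replaced by $(U\circ\sigma,A\circ\sigma,a\circ\sigma)$, where $\sigma$ is an increasing homeomorphism of $\mathbb R$.*

**(d)** *If $\alpha\le1$, every $u_0\in L^1$ has a solution.*

Parts (a)–(c) contain the whole of the main existence and uniqueness theorem for bounded solutions, [5, Theorem 1.2]. The condition imposed there for uniqueness of $v$ makes $b$ strictly increasing. Parts (b)–(d) also give the extension to integrable data announced in [5, Theorem 1.3]. That statement does not specify a range of $\alpha$; we prove it under (H2) with $\alpha\le1$.

### 1.2. Previous work

The smooth case is due to Kruzhkov [10]. Merely continuous fluxes were treated in [11, 13, 1], among others. Fluxes that jump in the unknown were treated through a parametrization by Carrillo [7] and by Bulíček, Gwiazda, Málek and Świerczewska-Gwiazda [4]; see also [6].

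The main difficulty is compactness. The $L^1$ contraction controls $U(v)$, but where $U$ is flat, $A(v)$ and $a(v)$ need not be functions of $U(v)$. The closest results deal with this as follows.

* Gwiazda, Świerczewska-Gwiazda, Wittbold and Zimmermann [9] treat dissipative sources. They add a strictly dissipative term and construct a measure-valued solution. They reduce it to a Dirac mass by a contraction principle for measure-valued solutions, and then remove the added term by monotonicity.
* The paper [5] obtains the full theorem by the same route. It first constructs approximate solutions from a Boltzmann-type equation, using renormalization and a fixed point argument.
* More recently, Panov [12] constructed largest and smallest solutions for all $u_0\in L^\infty$ when $a=0$. He starts from the existence theory of [1] and uses Young measures. In his definition $u$ is a function, but $v$ is allowed to remain measure-valued.

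I know of no proof of the full theorem other than that of [5].

### 1.3. What is new

We prove compactness with a pointwise inequality instead of a norm estimate (Lemma 5). If $U_n$ is a strictly increasing approximation of $U$, a norm estimate degenerates on applying $U_n^{-1}$, whereas an inequality is preserved. Almost everywhere convergence of $v$ itself then follows from Cantor's diagonal argument (Lemma 6).

The existence proof therefore needs no auxiliary differential equation, Young measures, damping or $L^1$ estimates. It is independent of uniqueness and invokes no earlier existence theorem, not even Kruzhkov's. It gives the following statement, which appears to be new.

**Theorem 2.** *Assume only that $\operatorname{sgn}(s)a(s)\le L(1+|U(s)|)$ for all $s$. Then every $u_0\in L^\infty(\mathbb R^d)$ has a bounded solution.*

Since (H1) implies this growth condition, Theorem 2 contains Theorem 1(a). Two further assumptions of [5] are not needed anywhere: Lipschitz continuity of $U$, and $a(s)/s\le LU'(s)$ for large $|s|$.

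The remaining ingredients are classical, and we prove them in full. The discrete entropy inequality is that of Crandall and Majda [8]. Section 3 combines Kruzhkov's doubling of variables with cut-off arguments from [11, 13]. Lemma 5 is an order analogue of Kruzhkov's passage from regularity in space to regularity in time. Ordered families of solutions also underlie Brenier's formulation [3], and comparing upper and lower limits of a monotone scheme is in the spirit of Barles and Souganidis [2]. Countable exceptional sets of constants occur, for another purpose, in [1].

## 2. Existence

### 2.1. Limits of solutions

By dominated convergence, $k\mapsto D_k(\varphi)$ has one-sided limits, and
$$
D_k(\varphi)=\tfrac12\big(D_{k-}(\varphi)+D_{k+}(\varphi)\big).\tag{2}
$$

**Lemma 3.** *Let $D^n_k$ be formed from $(U_n,A_n,a_n)$, $v_n$ and $u_{0,n}$. Suppose that $(U_n,A_n,a_n)\to(U,A,a)$ pointwise and $v_n\to v$ a.e. Suppose also that $(U_n,A_n,a_n)(v_n)\to(U,A,a)(v)$ and $u_{0,n}\to u_0$ in $L^1_{\rm loc}$. If $\liminf_n D_k^n(\varphi)\ge0$ for all $k$ and all $\varphi\ge0$, then $v$ is a solution with datum $u_0$.*

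*Proof.* For all but countably many $k$, the set $\{v=k\}$ is null. For these $k$ we have $\operatorname{sgn}(v_n-k)\to\operatorname{sgn}(v-k)$ a.e., so $D_k(\varphi)=\lim_n D^n_k(\varphi)\ge0$. Formula (2) covers the remaining $k$. ∎

### 2.2. The scheme

Let $U_n(s)=U(s)+s/n$, an increasing homeomorphism of $\mathbb R$. Choose Lipschitz functions $A_n,a_n$ that are within $1/n$ of $A,a$ on $[-n,n]$ and constant on each of the two remaining half-lines. With $L'=L+1$, the growth condition gives
$$
\pm a_n(s)\le L'(1+|U_n(s)|)\qquad\text{for }\pm s\ge0 .
$$

Choose $0<\varepsilon=\varepsilon_n\le1/n$ with $d\varepsilon\operatorname{Lip}A_n+\varepsilon^3\operatorname{Lip}a_n\le1/n$. Put $h=\varepsilon^2$ and $\tau=\varepsilon^3$. Let $e$ range over the $2d$ signed coordinate vectors, and let $\operatorname{av}$ denote the average over $e$. By the choice of $\varepsilon$, each function
$$
M_e=U_n+d\varepsilon\,e\cdot A_n+\tau a_n
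$$
is nondecreasing. Moreover $\operatorname{av}M_e=U_n+\tau a_n$.

For bounded, uniformly continuous $g$, define $v_n$ and $u_n=U_n(v_n)$ at every point of $\overline Q$ by
$$
u_n(t,x)=g(x)\quad(0\le t<\tau),\qquad u_n(t+\tau,x)=\operatorname{av}M_e\big(v_n(t,x-he)\big).\tag{3}
$$
These functions are constant in $t$ on each interval $[j\tau,(j+1)\tau)$. The step $u_n(t)\mapsto u_n(t+\tau)$ **preserves order and commutes with translations in $x$**.

*Boundedness.* Let $m=\|u_n(t)\|_\infty$. Comparison with the constants $\pm m$ gives $\|u_n(t+\tau)\|_\infty\le m+\tau L'(1+m)$. Hence
$$
1+|U(v_n)|\le1+|u_n|\le e^{L't}(1+\|g\|_\infty).\tag{4}
$$
Since $U(\pm\infty)=\pm\infty$, the functions $v_n$, $A_n(v_n)$ and $a_n(v_n)$ are bounded uniformly in $n$.

*Consistency.* Let $p,q,f$ be bounded functions of $x$, with $q$ vector-valued, and let $\zeta\in C_c^\infty(\mathbb R^d)$. Then
$$
\int\operatorname{av}\,(p+d\varepsilon\,e\cdot q+\tau f)(x-he)\,\zeta(x)\,dx=\int p\zeta+\tau\int(q\cdot\nabla\zeta+f\zeta)+O(\varepsilon\tau).\tag{5}
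$$
To see this, move the shift onto $\zeta$ and apply Taylor's formula, using $\operatorname{av}e=0$, $d\operatorname{av}(e\otimes e)=I$, $\varepsilon h=\tau$ and $h^2=\varepsilon\tau$. The implied constant depends only on $d$, $\|D^2\zeta\|_1$ and the bounds for $p,q,f$.

Let $\rho$ be a mollifier. Apply (5) with $(p,q,f)=(U_n,A_n,a_n)(v_n)$ and $\zeta=\rho(x_0-\cdot)$, and sum over the time steps. This gives
$$
\|\rho*u_n(t)-\rho*g\|_\infty\le C_\rho\,t\qquad(0\le t\le1).\tag{6}
$$
The constant $C_\rho>0$ is independent of $n$, and depends on $g$ only through a bound for $\|g\|_\infty$.

**Lemma 4.** *If a subsequence of $v_n$ converges a.e., its limit is a solution with datum $g$.*

*Proof.* Subtract $U_n(k)+\tau a_n(k)=\operatorname{av}M_e(k)$ from the recursion (3), and multiply by $S=\operatorname{sgn}(v_n(t+\tau,x)-k)$. Since $M_e$ is nondecreasing,
$$
U_n[v_n(t+\tau,x),k]-\tau S\,a_n(k)\le\operatorname{av}M_e[v_n(t,x-he),k].
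$$
Multiply by $\varphi(t,x)/\tau\ge0$ and integrate over $Q$. Using (5) with $p=U_n[v_n,k]$, $q=A_n[v_n,k]$ and $f=a_n[v_n,k]$, we get
$$
\iint_Q\Big(\frac{p(t)-p(t+\tau)}{\tau}\,\varphi+q\cdot\nabla\varphi+\big(f+S\,a_n(k)\big)\varphi\Big)\ge-C\varepsilon .
$$

Now move the time shifts onto $\varphi$. Up to $O(\tau)$, the first term becomes $\iint_Qp\,\varphi_t+\int|g-U_n(k)|\varphi(0,\cdot)$, and $S$ is replaced by $\operatorname{sgn}(v_n-k)$. Since
$$
f+\operatorname{sgn}(v_n-k)a_n(k)=\operatorname{sgn}(v_n-k)a_n(v_n),
$$
we obtain $D_k^n(\varphi)\ge-C\varepsilon_n$. Lemma 3 applies by (4) and bounded convergence. ∎

### 2.3. Compactness from order

For $0<\theta<1$, let $u_n^\theta,v_n^\theta$ be given by (3) with datum $g+\theta$. The key fact is that a small increase of the datum dominates every sufficiently small translation in space and time, uniformly in $n$.

**Lemma 5.** *For $0<\theta<\theta'<1$ there is $\delta>0$ such that*
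$$
v_n^\theta(z)\le v_n^{\theta'}(z')\qquad\text{whenever } z,z'\in\overline Q,\quad|z-z'|\le\delta,\quad n\ge1/\delta .
$$

*Proof.* Let $\eta=(\theta'-\theta)/4$. Choose $r>0$ with $|g(\cdot+y)-g|\le\eta$ for $|y|\le r$. Take a mollifier $\rho\ge0$ supported in the ball $B_r$. Let $C_\rho$ be the constant in (6) for data bounded by $\|g\|_\infty+1$, and put $t_0=\min(1,\eta/C_\rho)$.

For $|y|\le r$, the inequality $u_n^\theta(t,x)\le u_n^{\theta+\eta}(t,x-y)$ holds at $t=0$, hence for all $t$. Average it against $\rho(y)$ and use (6). For $t\le t_0$ this gives
$$
u_n^\theta(t)\le\rho*u_n^{\theta+\eta}(t)\le\rho*g+\theta+2\eta\le g+\theta+3\eta=g+\theta'-\eta .
$$
Symmetrically, $u_n^{\theta'}(t)\ge g+\theta+\eta$. Therefore, for $t\le t_0$, $|y|\le r$ and all $x$,
$$
u_n^\theta(t,x)\le u_n^{\theta'}(0,x+y),\qquad u_n^\theta(0,x)\le u_n^{\theta'}(t,x+y).
$$

Run the scheme on both sides of these two inequalities. We find
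$$
u_n^\theta(i\tau,x)\le u_n^{\theta'}(j\tau,x+y)\qquad\text{whenever }|i-j|\tau\le t_0,\quad|y|\le r .
$$
Apply $U_n^{-1}$ and take $\delta=\min(r,t_0/2)$, noting that $\tau\le1/n\le\delta$. ∎

**Lemma 6.** *Suppose that, along a subsequence, $v_n^\theta(z)$ converges for all rational $\theta\in(0,1)$ and all rational points $z\in Q$. Then, along that subsequence, $v_n^\theta$ converges a.e. for all but countably many $\theta\in(0,1)$.*

*Proof.* Let $\underline v^\theta\le\overline v^\theta$ be the pointwise lower and upper limits. Given $\theta<\theta'$ and $z\in Q$, choose a rational $\kappa\in(\theta,\theta')$, and then a rational point $z'$ close enough to $z$. By Lemma 5,
$$
v_n^\theta(z)\le v_n^\kappa(z')\le v_n^{\theta'}(z)\qquad\text{for large }n .
$$
The middle term converges, so $\overline v^\theta\le\underline v^{\theta'}$ everywhere. Hence the open intervals
$$
\Big(\int_Qe^{-|z|}\arctan\underline v^\theta\,dz,\ \int_Qe^{-|z|}\arctan\overline v^\theta\,dz\Big),\qquad0<\theta<1,
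$$
are pairwise disjoint. All but countably many of them are therefore empty, and for those $\theta$ we have $\underline v^\theta=\overline v^\theta$ a.e. ∎

### 2.4. Proof of Theorem 2

Let $\mathcal G$ be any countable family of bounded, uniformly continuous functions. By (4) and the diagonal argument, one subsequence satisfies the hypothesis of Lemma 6 for every $g\in\mathcal G$. Along it, define
$$
V[g]=\lim_{\theta\downarrow0}\ \limsup_n\ v_n^\theta .
$$
By Lemmas 4 and 6, $V[g]$ is a decreasing limit of solutions with data $g+\theta$, where $\theta\downarrow0$ avoids a countable set. By (4) and Lemma 3, it is a solution with datum $g$, and
$$
1+|U(V[g])|\le e^{L't}(1+\|g\|_\infty).
$$
Since the scheme preserves order, so does $V$ on $\mathcal G$.

Given $u_0\in L^\infty$, take mollifications $g_j\to u_0$ a.e. Let $\mathcal G$ consist of the functions $g_{jl}=\max(g_j,\dots,g_l)$ for $j\le l$. The solutions $V[g_{jl}]$ are uniformly bounded, nondecreasing in $l$ and nonincreasing in $j$. By Lemma 3, applied twice,
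$$
v=\lim_{j\to\infty}\ \lim_{l\to\infty}V[g_{jl}]\tag{7}
$$
is a bounded solution with datum $\limsup_jg_j=u_0$. ∎

## 3. Proof of Theorem 1

Part (a) follows from Theorem 2.

### Part (b)

Call $t>0$ *regular* for a solution if it is a Lebesgue point of $t\mapsto u(t)\in L^1(B_R)$ for every $R$. Almost every $t$ is regular. At such times, test functions may be cut off sharply in time.

**Step 1: $u(t)\to u_0$ in $L^1_{\rm loc}$ as $t\to0$ through regular times.** Let $0\le\zeta\in C_c^\infty(\mathbb R^d)$. Every real $c$ equals $U(k)$ for some $k$, so testing $D_k\ge0$ with $\zeta\mathbf 1_{[0,t]}$ gives
$$
\limsup_{t\to0}\int|u(t)-c|\,\zeta\le\int|u_0-c|\,\zeta .
$$
Given $\eta>0$, choose a continuous $g$ with $\int|u_0-g|\zeta\le\eta$. Write $\zeta$ as a finite sum of test functions $\zeta_j\ge0$ such that $g$ is within $\eta$ of a constant $c_j$ on $\operatorname{supp}\zeta_j$. Then
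$$
\limsup_{t\to0}\int|u(t)-u_0|\,\zeta\le2\sum_j\int|u_0-c_j|\,\zeta_j\le2\eta\Big(1+\int\zeta\Big).
$$
Let $\eta\to0$.

**Step 2: doubling of variables.** Let $0\le\varphi\in C_c^\infty(Q)$, and let $\rho_\delta$ be a mollifier on $\mathbb R^{1+d}$ of small radius $\delta$. Use the test function $\varphi(z)\rho_\delta(z-z')$ twice: for $v(z)$ with $k=\tilde v(z')$, and for $\tilde v(z')$ with $k=v(z)$. Integrate in the other variable and add. The derivatives of $\rho_\delta$ cancel, leaving
$$
\int_Q\int_Q\Big(U[v,\tilde v]\varphi_t+A[v,\tilde v]\cdot\nabla\varphi+a[v,\tilde v]\varphi\Big)\rho_\delta(z-z')\,dz\,dz'\ge0,
$$
where $v,\varphi$ are evaluated at $z$ and $\tilde v$ at $z'$.

For $B=U,A,a$, the function $B[s,k]$ is continuous and bounded in modulus by $|B(s)|+|B(k)|$. By continuity of translations and Vitali's theorem, $B[v,\tilde v(\cdot-y)]\to B[v,\tilde v]$ in $L^1(\operatorname{supp}\varphi)$ as $y\to0$. Letting $\delta\to0$ and using (H1), we obtain
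$$
\partial_t|u-\tilde u|+\operatorname{div}A[v,\tilde v]+|b(v)-b(\tilde v)|\le L|u-\tilde u|\qquad\text{in }\mathcal D'(Q).
$$

This remains true if $|u-\tilde u|$ is replaced by $w=|u-\tilde u|+\kappa$, for any constant $\kappa\ge0$. Let $t$ be regular for both solutions, and let $0\le\psi\in C_c^\infty([0,t]\times\mathbb R^d)$. Testing with $e^{-Ls}\psi$ and using Step 1 gives
$$
\begin{aligned}
&e^{-Lt}\int w(t)\psi(t)+\iint_{Q_t}e^{-Ls}|b(v)-b(\tilde v)|\psi\\
&\qquad\le\int(|u_0-\tilde u_0|+\kappa)\psi(0)+\iint_{Q_t}e^{-Ls}\big(w\psi_s+A[v,\tilde v]\cdot\nabla\psi\big).
\end{aligned}\tag{8}
$$

**Step 3: integrability.** Fix $T$ and put $\beta=\min(\alpha,1)$, so that $\beta>0$ and $d(1-\beta)\le1$. By (H2), and by boundedness if $\alpha>1$,
$$
|A(v)|\le C_0(|u|+|u|^\beta)\qquad\text{on }Q_T .
$$
Let $\Theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

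Since $a(0)=0$, the function $0$ is a solution with datum $0$. For $R\ge1$ and regular $t\le T$, apply (8) with
$$
\tilde v=0,\qquad\kappa=R^{-d},\qquad\psi(s,x)=\Theta\big(|x|/R+2C_0(s-T)\big).
$$
Here $w^\beta\le R^{d(1-\beta)}w\le Rw$, so $|A(v)|\le2C_0Rw$. Also $\psi_s=-2C_0R|\nabla\psi|$. The last integral in (8) is therefore nonpositive, and
$$
e^{-Lt}\int_{B_R}|u(t)|\le\|u_0\|_1+|B_{2+2C_0T}| .
$$
Letting $R\to\infty$ shows that $\|u(t)\|_1$ is bounded over regular $t\le T$. The same argument applies to $\tilde u$.

**Step 4: stability.** Apply (8) to the two given solutions, with $\kappa=0$ and $\psi=\Theta(|x|/R)$. Put $\mu_R(s)=\int_{|x|>R}|u(s)|$. By Hölder's inequality and $d(1-\beta)\le1$,
$$
\int|A(v)||\nabla\psi|\,dx\le\frac CR\int_{R<|x|<2R}\big(|u|+|u|^\beta\big)\,dx\le C\big(\mu_R+\mu_R^\beta\big).
$$
By Step 3 and dominated convergence, this tends to $0$ in $L^1(0,T)$ as $R\to\infty$. The same holds for $\tilde v$. This proves (1) at times regular for both solutions.

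**Step 5: continuity in time.** Taking $\tilde v=0$ in (1) gives $\|u(s)\|_1\le e^{Ls}\|u_0\|_1$ for regular $s$. For every ball $B$,
$$
\|u(s)-u_0\|_1\le2\|u(s)-u_0\|_{L^1(B)}+2\|u_0\|_{L^1(B^c)}+\|u(s)\|_1-\|u_0\|_1 .
$$
Together with Step 1, this shows that
$$
\omega(\delta):=\sup\{\|u(s)-u_0\|_1:\ s\le\delta,\ s\text{ regular}\}\to0\qquad\text{as }\delta\to0 .
$$

For regular $s$, cutting off test functions at $s$ shows that $v(s+\cdot)$ is a solution with datum $u(s)$. Hence (1) gives $\|u(t+s)-u(t)\|_1\le e^{Lt}\omega(s)$ whenever $s$, $t$ and $t+s$ are regular.

Let $t<t'\le T$ be regular. For almost every $t''\in(t,t')$, the times $t''$, $t''-t$ and $t'-t''$ are all regular. Therefore
$$
\|u(t')-u(t)\|_1\le2e^{LT}\omega(t'-t).
$$
So $u$ extends from the regular times to an element of $C([0,\infty);L^1)$ with $u(0)=u_0$, and (1) holds for all $t$.

### Part (c)

We have $\operatorname{sgn}(\sigma(v)-\sigma(k))=\operatorname{sgn}(v-k)$. Thus $v$ is a solution for $(U\circ\sigma,A\circ\sigma,a\circ\sigma)$ exactly when $\sigma(v)$ is a solution for $(U,A,a)$. Both give the same $u$, which is unique by (b).

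### Part (d)

Choose $g_j\in C_c(\mathbb R^d)$ with $\sum_j\|g_j-u_0\|_1<\infty$. Then $g_j\to u_0$ a.e. and $\sup_j|g_j|\in L^1$. Define $v$ by (7).

By (1) with $\tilde v=0$, the functions $U(V[g_{jl}])$ and $b(V[g_{jl}])$ are bounded in $L^1(Q_T)$. Since $U$ and $b$ are nondecreasing, the monotone convergence theorem applies at each of the two limits in (7). It shows that the limits are finite a.e., and that the compositions with $U$ and $b$ converge in $L^1(Q_T)$.

The compositions with $a=LU-b$ then converge too. Those with $A$ converge in $L^1_{\rm loc}$, because $|A|\le2L(1+|U|)$. By Lemma 3, $v$ is a solution with datum $u_0$. ∎

## 4. The entropy and kinetic formulations

It remains to identify our solutions with those of [5]. Neither (H1) nor (H2) is needed here.

Let $v$ and $u_0$ be locally bounded. Let $v_0$ be any measurable function with $U(v_0)=u_0$, for instance $v_0=\min U^{-1}(u_0)$. For continuous $B$ and smooth $p$, write
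$$
\int_0^sp\,dB:=p(s)B(s)-p(0)B(0)-\int_0^sp'B .
$$
For smooth $\psi(t,x,\xi)$ vanishing when $(t,x)$ is outside a compact set, put
$$
\mathcal K(\psi)=\iint_Q\Big(\int_0^v\psi_t\,dU+\int_0^v\nabla_x\psi\cdot dA+a(v)\psi(t,x,v)\Big)+\int_{\mathbb R^d}\int_0^{v_0}\psi(0,x,\cdot)\,dU\,dx .
$$
The two formulations of [5] read as follows.

* **Entropy.** $\mathcal K(\varphi(t,x)E'(\xi))\ge0$ for all test functions $\varphi\ge0$ and all convex $E$ with $E''\in C_c^\infty(\mathbb R)$.
* **Kinetic.** There is a measure $m\ge0$, compactly supported in $\xi$ locally in $(t,x)$, such that $\mathcal K(\psi)=\langle m,\psi_\xi\rangle$ for all $\psi\in C_c^\infty(\mathbb R^{d+2})$.

The first is [5, Definition 1.1]. To compare the second, let $\chi(\xi,s)=\mathbf 1_{0<\xi<s}-\mathbf 1_{s<\xi<0}$. If $B,a\in W^{1,1}_{\rm loc}$, then
$$
\int_0^sp\,dB=\int pB'\chi(\xi,s)\,d\xi,\qquad a(s)p(s)=a(0)p(0)+\int(ap)'\chi(\xi,s)\,d\xi .
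$$
So for $U,A,a\in W^{1,1}_{\rm loc}$ the kinetic formulation is exactly [5, Definition 1.2]. For continuous coefficients it is that definition integrated by parts in $\xi$, which is [5, Definition 1.3].

(The formula printed in the arXiv version of Definition 1.3 omits the boundary term in the initial integral, and retains a term $a\chi\psi_\xi$ that cancels in the integration by parts. We use the corrected formula.)

**Proposition 7.** *For locally bounded $v$ and $u_0$, each formulation holds if and only if $v$ is a solution.*

*Proof.* Suppose $\psi_\xi$ has compact support, and let $\bar\psi(t,x)$ be the mean of the values of $\psi$ at $\xi=\pm\infty$. Then
$$
\psi(t,x,\xi)=\bar\psi(t,x)+\tfrac12\int\operatorname{sgn}(\xi-k)\,\psi_\xi(t,x,k)\,dk .
$$
It follows that
$$
\mathcal K(\psi)=\mathcal K(\bar\psi)+\tfrac12\int D_k\big(\psi_\xi(\cdot,\cdot,k)\big)\,dk .\tag{9}
$$
Indeed, for $U,A\in C^1$, use Fubini's theorem and $\int_0^s\operatorname{sgn}(\xi-k)B'(\xi)\,d\xi=B[s,k]-B[0,k]$. The constants $B[0,k]$ contribute zero, and $U[v_0,k]=|u_0-U(k)|$. The general case follows by locally uniform approximation of $U$ and $A$, keeping $v$ and $v_0$ fixed.

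*Solution implies kinetic.* When $\pm k$ is large, depending only on $\operatorname{supp}\varphi$, we have $D_k(\varphi)=\mp\mathcal K(\varphi)$. Hence $\mathcal K(\varphi)=0$, and $D_k(\varphi)=0$ for those $k$. Define
$$
\langle m,\phi\rangle=\tfrac12\int D_k(\phi(\cdot,\cdot,k))\,dk .
$$
This is a nonnegative distribution, hence a measure, and it has the required support. For compactly supported $\psi$ we have $\bar\psi=0$, so (9) is the kinetic identity. The measure does not charge $\{t=0\}$, because Step 1 of Section 3 gives $D_k(\zeta(x)\Theta(t/\delta))\to0$ as $\delta\to0$, locally uniformly in $k$.

*Kinetic implies entropy.* Take $\psi=\varphi E'\gamma$, where $\gamma(\xi)$ is a cut-off equal to $1$ on a sufficiently large interval. Then
$$
\mathcal K(\varphi E')=\mathcal K(\psi)=\langle m,\varphi E''\rangle\ge0 .
$$

*Entropy implies solution.* Take $E''=2\rho_\delta(\cdot-k)$ and $E'(k)=0$, where $\rho_\delta$ is an even mollifier. For $\psi=\varphi E'$ we have $\bar\psi=0$, so (9) gives
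$$
\int\rho_\delta(k'-k)D_{k'}(\varphi)\,dk'\ge0 .
$$
Let $\delta\to0$ and use (2). ∎

## References

1. B. Andreianov, Ph. Bénilan, S. N. Kruzhkov, *$L^1$-theory of scalar conservation law with continuous flux function*, J. Funct. Anal. 171 (2000), 15–33.
2. G. Barles, P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.
3. Y. Brenier, *$L^2$ formulation of multidimensional scalar conservation laws*, Arch. Ration. Mech. Anal. 193 (2009), 1–19.
4. M. Bulíček, P. Gwiazda, J. Málek, A. Świerczewska-Gwiazda, *On scalar hyperbolic conservation laws with a discontinuous flux*, Math. Models Methods Appl. Sci. 21 (2011), 89–113.
5. M. Bulíček, P. Gwiazda, A. Świerczewska-Gwiazda, *On unified theory for scalar conservation laws with fluxes and sources discontinuous with respect to the unknown*, arXiv:1606.06500 (2016).
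6. M. Bulíček, P. Gwiazda, A. Świerczewska-Gwiazda, *Multi-dimensional scalar conservation laws with fluxes discontinuous in the unknown and the spatial variable*, Math. Models Methods Appl. Sci. 23 (2013), 407–439.
7. J. Carrillo, *Conservation laws with discontinuous flux functions and boundary condition*, J. Evol. Equ. 3 (2003), 283–301.
8. M. G. Crandall, A. Majda, *Monotone difference approximations for scalar conservation laws*, Math. Comp. 34 (1980), 1–21.
9. P. Gwiazda, A. Świerczewska-Gwiazda, P. Wittbold, A. Zimmermann, *Multi-dimensional scalar balance laws with discontinuous flux*, J. Funct. Anal. 267 (2014), 2846–2883.
10. S. N. Kruzhkov, *First order quasilinear equations with several independent variables*, Mat. Sb. 81(123) (1970), 228–255.
11. S. N. Kruzhkov, E. Yu. Panov, *Conservative quasilinear first-order laws with an infinite domain of dependence on the initial data*, Soviet Math. Dokl. 42 (1991), 316–321.
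12. E. Yu. Panov, *On entropy solutions of scalar conservation laws with discontinuous flux*, arXiv:2205.07971 (2022).
13. A. Szepessy, *An existence result for scalar conservation laws using measure valued solutions*, Comm. Partial Differential Equations 14 (1989), 1329–1350.
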